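\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16cm]{geometry}
\newcommand{\pd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{Stable counter-propagating waves in a transport-reaction system with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider four transport-reaction equations for individuals that reverse their direction and then pass through a refractory state. Manhart constructed counter-propagating waves under a sufficient condition on the turning function $\lambda$ and left their stability open. We show that, if the aging function satisfies $\rho\gamma'(\rho)\le\gamma(\rho)$, nonlinearly exponentially stable waves with two non-constant profiles exist if and only if $\rho/\lambda(\rho)$ takes some value twice with positive slope. The condition on $\gamma$ cannot be weakened. For non-decreasing, non-degenerate $\lambda$ we determine exactly which mean densities occur. We also prove Manhart's conjecture that stable waves are admissible, disprove its converse, and construct waves for the model with continuous age.
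\end{abstract}

\section{Introduction}

Starving colonies of myxobacteria form ripples: two trains of density crests run in opposite directions and appear to cross without changing shape. The simplest hyperbolic description follows the densities $u$ and $v$ of right- and left-moving cells, which turn at a rate set by the oncoming density:
\begin{equation}\label{eq:free}
\pd_tu+\pd_xu=\lambda(u)v-\lambda(v)u,\qquad \pd_tv-\pd_xv=\lambda(v)u-\lambda(u)v.
\end{equation}
Lutscher and Stevens \cite{LS} found piecewise constant counter-propagating waves in this system. Scheel and Stevens \cite{SS} studied wavenumber selection and excluded unstable eigenvalues for a single jump running against a constant density. A phase diagram separating equidistribution, waves and blow-up is developed in \cite{KSS}.

Degond, Manhart and Yu \cite{DMY} included the time since the last reversal, both as a continuous age and in a reduced form with two age groups. Manhart \cite{M} let the aging rate $\gamma$ depend on the oncoming density and introduced an ansatz that decouples the two wave frames of the two-age system. Her main result \cite[Prop.~5.4]{M} concerns $\Lambda(\rho)=\rho/\lambda(\rho)$. If $\Lambda'$ is positive, negative and positive on three consecutive intervals starting at $0$, then there is a discontinuous periodic wave profile which is \emph{admissible}, meaning that $\Lambda'>0$ along it. Neither the period nor the mass is prescribed, and the evidence for stability is numerical. She conjectured that all stable waves are admissible, and asked whether the decoupling carries over to continuous age.

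Our main result, Theorem~\ref{thm:main}, turns this existence statement into a necessary and sufficient condition for the existence of \emph{nonlinearly stable} ripples. If $\rho\gamma'\le\gamma$, they exist exactly when $\Lambda$ takes some value twice with positive slope, and then with every wavelength that fits the domain. For any other $\gamma$ this equivalence fails for some increasing $\lambda$. For sigmoidal $\lambda$ we also find the exact range of masses.

Along the way we prove the conjecture on admissibility. For constant $\gamma$ and non-decreasing $\lambda$ we show that its converse is true for short waves, but false in general. The difficulty in the stability proofs is that no frame makes the linearization autonomous. We overcome it by averaging along the two families of characteristics, in the spirit of the theory of oscillations in semilinear hyperbolic systems \cite{MPT}.

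Sec.~\ref{sec:model} fixes the model and the notion of stability. In Sec.~\ref{sec:waves} we classify and construct waves, also for continuous age. Sec.~\ref{sec:stab} relates stability to admissibility, and Sec.~\ref{sec:main} contains the main theorem.

\section{Model and Notation}\label{sec:model}

Let $u_1$ and $v_1$ be the parts of $u$ and $v$ that are able to reverse. On $\mathbb T=\mathbb R/\mathbb Z$ the scaled model of \cite{M} is
\begin{equation}\label{eq:main}
\begin{aligned}
\pd_tu+\pd_xu&=\lambda(u)v_1-\lambda(v)u_1, &\quad \pd_tu_1+\pd_xu_1&=\gamma(v)(u-u_1)-\lambda(v)u_1,\\
\pd_tv-\pd_xv&=\lambda(v)u_1-\lambda(u)v_1, & \pd_tv_1-\pd_xv_1&=\gamma(u)(v-v_1)-\lambda(u)v_1.
\end{aligned}
\end{equation}
As there, $\lambda,\gamma\in\mathcal C^2([0,\infty))$ are bounded below by positive constants. Solutions are $L^\infty$ functions that satisfy the equations integrated along characteristics. The mass $\int_{\mathbb T}(u+v)\dd x$ is conserved. It is normalized to $2$ in \cite{M}, and we leave it free.

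\paragraph{Notation.} We use the coordinates $s=(t-x)/2$ and $\tau=(t+x)/2$, so that $\pd_\tau=\pd_t+\pd_x$ and $\pd_s=\pd_t-\pd_x$. A bar denotes the mean of a periodic function. We set
\[
\Lambda(\rho)=\frac{\rho}{\lambda(\rho)},\qquad \Gamma=\frac{\gamma}{\gamma+\lambda},\qquad k(\rho)=\frac{\rho\lambda'(\rho)}{\lambda(\rho)},\qquad e(\rho)=1-k(\rho)=\frac{\rho\Lambda'(\rho)}{\Lambda(\rho)}.
\]
A density $\rho>0$ is \emph{admissible} if $\Lambda'(\rho)>0$. Two admissible densities $\rho_-<\rho_+$ form a \emph{linked pair} if $\Lambda(\rho_-)=\Lambda(\rho_+)$. The common value is the \emph{level} of the pair, and $R_\pm$ are the local inverses of $\Lambda$ at $\rho_\pm$. Finally
\[
\cM=\bigcup_{\text{linked pairs}}\{m:\ \rho_-<m<\rho_+\}.
\]
Since $\Lambda(0)=0$, the hypothesis of \cite[Prop.~5.4]{M} implies $\cM\ne\emptyset$.

\begin{definition}
A \textbf{wave} is a bounded solution of \eqref{eq:main} on $\mathbb T\times\mathbb R$, with $u,v\ge0$ and positive mass, such that $u$ depends only on $x-ct$ and $v$ only on $x+ct$ for some $c\neq0$. It is a \textbf{ripple} if neither $u$ nor $v$ is constant. It is \textbf{admissible} if the essential ranges of $u$ and $v$ consist of admissible densities.

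A wave $W$ is \textbf{stable} if there are $C,c_0>0$ such that all initial data $\tilde W(0)$ of the same mass, close enough to $W(0)$ in $L^\infty$, yield global solutions with
\[
\|\tilde W(t)-W(t)\|_\infty\le C\exp(-c_0t)\,\|\tilde W(0)-W(0)\|_\infty,\qquad t\ge0.
\]
It is \textbf{unstable} if it is not even Lyapunov stable under such perturbations.
\end{definition}

We write $\rightharpoonup$ for weak-$*$ convergence in $L^\infty(\mathbb R)$. If $\one_{E_n}\rightharpoonup\vartheta$, an integration by parts gives
\begin{equation}\label{eq:weak}
\int_a^b(\one_{E_n}-\vartheta)f\to0\quad\text{uniformly for $a,b$ bounded and $f$ bounded in $W^{1,\infty}$.}
\end{equation}

\section{Counter-propagating Traveling Waves}\label{sec:waves}

\subsection{Waves in the Two-age System}

We first show that the ansatz of \cite{M} is no restriction.

\begin{lemma}\label{lem:form}
The waves are exactly the functions
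\[
u=P(s),\quad u_1=P(s)A(\tau),\quad v=M(\tau),\quad v_1=M(\tau)B(s),
\]
where $(P,B)$ and $(M,A)$ are bounded $\frac12$-periodic solutions of
\begin{equation}\label{eq:profile}
\Lambda(P)=rB,\qquad B'=\gamma(P)(1-B)-\lambda(P)B
\end{equation}
with the same constant $r>0$. The values of $B$ lie between the essential infimum and supremum of $\Gamma(P)$, and likewise for $A$.
\end{lemma}

\begin{proof}
For $u=f_1(x-ct)$ and $v=f_2(x+ct)$, the sum of the equations for $u$ and $v$ reads $(1-c)[f_1'(x-ct)-f_2'(x+ct)]=0$ in distributions. The two arguments are independent variables. So for $c\ne1$ both derivatives are constant, and they vanish by periodicity. We may therefore take $u=P(s)$ and $v=M(\tau)$.

The equation for $u_1$ is now a damped linear ODE in $\tau$. Its only bounded solution is $P(s)A(\tau)$, where $A$ is the periodic solution of $A'=(\gamma+\lambda)(M)\,[\Gamma(M)-A]$. This also gives the bounds on $A$. The same argument applies to $v_1$. The equations for $u$ and $v$ then reduce to $\Lambda(P(s))/B(s)=\Lambda(M(\tau))/A(\tau)$. Both sides equal a constant, which is positive since the mass is. The converse follows by substitution.
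\end{proof}

In terms of the Lipschitz function $Y=rB$, \eqref{eq:profile} becomes
\begin{equation}\label{eq:Y}
\Lambda(P)=Y,\qquad Y'=\gamma(P)(r-Y)-P.
\end{equation}

\paragraph{Construction.} We prescribe the period, the mean and the set occupied by the crests.

\begin{lemma}\label{lem:construct}
Let $\rho_-<\rho_+$ be a linked pair, $\vartheta\in[0,1]$, $m=(1-\vartheta)\rho_-+\vartheta\rho_+$ and $\ell>0$. Let $E_n$ be $\ell$-periodic measurable sets with $\one_{E_n}\rightharpoonup\vartheta$. For large $n$ there is an $\ell$-periodic solution $(P_n,B_n,r_n)$ of \eqref{eq:profile} with $\bar P_n=m$, such that
\[
\|P_n-\rho_+\one_{E_n}-\rho_-\one_{\mathbb R\setminus E_n}\|_\infty\to0.
\]
Moreover $r_n$ has a positive limit and $B_n$ converges uniformly to a constant in $(0,1)$.
\end{lemma}

\begin{proof}
Let $y_0$ be the level of the pair and put
\[
f_\pm(y,r)=\gamma(R_\pm(y))(r-y)-R_\pm(y),\quad f=(1-\vartheta)f_-+\vartheta f_+,\quad R=(1-\vartheta)R_-+\vartheta R_+.
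\]
The function $f$ is affine in $r$ with $\pd_rf>0$, and $f(y_0,y_0)<0$. Hence $f(y_0,r_0)=0$ for some $r_0>y_0$.

For $(y,r)$ near $(y_0,r_0)$, let $Y$ solve $Y'=f(Y,r)$ with $Y(0)=y$. Let $Y_n$ solve $Y_n'=f_\pm(Y_n,r)$ with $Y_n(0)=y$, and let $P_n=R_\pm(Y_n)$, with the sign $+$ on $E_n$ and $-$ elsewhere. By \eqref{eq:weak} and Gronwall's lemma, $Y_n$ exists on $[0,\ell]$ for large $n$ and converges to $Y$, uniformly also in $(y,r)$. Thus the continuous maps $\mathcal F_n(y,r)=(Y_n(\ell)-y,\ \ell^{-1}\int_0^\ell P_n-m)$ converge uniformly to
\[
\mathcal F(y,r)=\Big(Y(\ell)-y,\ \ell^{-1}\int_0^\ell R(Y)-m\Big),\qquad \mathcal F(y_0,r_0)=0.
\]
The derivative of $\mathcal F$ at $(y_0,r_0)$ is invertible. Indeed, let $(\dot y,\dot r)$ be in its kernel. The variation $\dot Y$ solves the autonomous equation $\dot Y'=\pd_yf\,\dot Y+\pd_rf\,\dot r$, so it is monotone. Since $\dot Y(\ell)=\dot Y(0)$, it is constant. Then $R'>0$ gives $\dot y=0$, and $\pd_rf>0$ gives $\dot r=0$. By the Brouwer degree, $\mathcal F_n$ has zeros converging to $(y_0,r_0)$. They yield the required solutions of \eqref{eq:Y}.
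\end{proof}

With $\ell=1/(2N)$, $N\in\mathbb N$, and $(M_n,A_n)=(P_n,B_n)$ we obtain waves on $\mathbb T$. For large $n$ they are admissible, and they are ripples if $E_n$ and its complement have positive measure. If $E_n$ has finitely many components per period, $P_n$ is piecewise as smooth as $\lambda$ and $\gamma$.

\begin{proposition}\label{prop:exist}
An admissible ripple with $\bar P=\bar M=m$ exists if and only if $m\in\cM$. Moreover, for every admissible wave, each number strictly between the essential infimum and supremum of $P$ lies in $\cM$. The same holds for $M$.
\end{proposition}

\begin{proof}
For $m\in\cM$ apply Lemma~\ref{lem:construct} with $\ell=\frac12$ and sets $E_n$ of period $1/(2n)$ and density $\vartheta$. It remains to prove the second claim, which contains the necessity.

Let $K$ be the essential range of $P$ and $\min K<m<\max K$. The set $\Lambda(K)$ is the range of $Y$, hence an interval. So the compact sets $\Lambda(K\cap[0,m])$ and $\Lambda(K\cap[m,\infty))$ meet, and there are $\rho_-\le m\le\rho_+$ in $K$ of the same level. If they can be chosen distinct, they form a linked pair, and a small change of the level makes both inequalities strict.

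Otherwise $m$ belongs to $K$ and is its only point of level $\Lambda(m)$. Whenever $Y$ is near this level, $P$ is then a fixed $\mathcal C^1$ function of $Y$, and \eqref{eq:Y} is an autonomous scalar ODE. Hence either $Y\equiv\Lambda(m)$, or $Y$ crosses this level transversally and always in the same direction. The first case gives $P\equiv m$ and the second contradicts periodicity.
\end{proof}

\subsection{Waves in the Continuous-age System}

With a continuous age $a\ge0$ the model reads
\begin{equation}\label{eq:age}
\begin{aligned}
\pd_\tau u+\pd_au&=-\lambda(V)\eta(a)u,&\quad u|_{a=0}&=\lambda(U)\textstyle\int_0^\infty\eta v\dd a,&\quad U&=\textstyle\int_0^\infty u\dd a,\\
\pd_s v+\pd_av&=-\lambda(U)\eta(a)v,& v|_{a=0}&=\lambda(V)\textstyle\int_0^\infty\eta u\dd a,& V&=\textstyle\int_0^\infty v\dd a.
\end{aligned}
\end{equation}
In \cite{DMY} the sensitivity $\eta$ is a step function. We allow any bounded measurable $\eta\ge0$ with $\liminf_{a\to\infty}\eta(a)>0$.

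\begin{proposition}\label{prop:age}
For $m\in\cM$ and all large $N\in\mathbb N$, system \eqref{eq:age} has a solution with $U=P(s)$ and $V=P(\tau)$, where $P$ has admissible values, mean $m$, period $\ell=1/(2N)$ and exactly two jumps per period.
\end{proposition}

\begin{proof}
For a bounded periodic $P>0$ define
\[
b(s,a)=P(s-a)\exp\Big(-\int_0^a\lambda(P(s-a+a'))\eta(a')\dd a'\Big),\qquad Y[P](s)=\int_0^\infty\eta\, b\dd a.
\]
Then $\pd_sb+\pd_ab=-\lambda(P(s))\eta b$, so the periodic function $r=\int_0^\infty b\dd a$ satisfies $r'=\lambda(P)(\Lambda(P)-Y[P])$. Suppose that $\Lambda(P)-Y[P]$ is constant. By periodicity this constant is zero and $r$ is constant. Substitution then shows that
\[
u=P(s)\,b(\tau,a)/r,\qquad v=P(\tau)\,b(s,a)/r
\]
solve \eqref{eq:age} with $U=P(s)$ and $V=P(\tau)$.

To find such a $P$, write
\[
Y[P](s)=\int_{-\infty}^s\eta(s-s')P(s')\exp\Big(-\int_{s'}^s\lambda(P(z))\eta(z-s')\dd z\Big)\dd s'.
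\]
For $P$ in a bounded set, the exponential factor and its $s$-derivative are bounded by $C\exp(-c(s-s'))$. By continuity of translations in $L^1$, the functions $Y[P]$ have a common modulus of continuity, independent of the period.

Write $m=(1-\vartheta)\rho_-+\vartheta\rho_+$ with a linked pair of level $y_0$ and $0<\vartheta<1$. Fix $\delta>0$ such that $R_\pm$ are defined on $[y_0-2\delta,y_0+2\delta]$. Let $\mathcal Z$ be the closed convex set of continuous $\ell$-periodic functions $z$ with $|z|\le\delta$. For $z\in\mathcal Z$ put $P_z=R_+(y+z)$ on $[0,\vartheta\ell)$ and $P_z=R_-(y+z)$ on $[\vartheta\ell,\ell)$. By monotonicity there is exactly one constant $y\in[y_0-\delta,y_0+\delta]$ with $\bar P_z=m$, and it depends continuously on $z$. The map $z\mapsto Y[P_z]-Y[P_z](0)$ is continuous and compact, and it maps $\mathcal Z$ into itself for small $\ell$. Schauder's theorem gives a fixed point, at which $\Lambda(P_z)-Y[P_z]$ is constant.
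\end{proof}

The equation for $b$ is the time-elapsed neuron model with instantaneous feedback. Periodic solutions with jumps were found for it, with particular rates, in \cite{PPS,CPST}.

\section{Stability and Admissibility}\label{sec:stab}

\subsection{Linearization}

We return to \eqref{eq:main} and perturb a wave in the form
\[
u=P(1+\phi),\quad u_1=PA(1+\chi),\quad v=M(1+\psi),\quad v_1=MB(1+\omega).
\]
Since $\lambda(P)MB=\lambda(M)PA=PM/r$, the linearized system is
\begin{equation}\label{eq:lin}
\begin{aligned}
\pd_\tau\phi&=\frac Mr\,w, &\qquad \pd_\tau\chi&=\frac{\gamma(M)}{A}(\phi-\chi)-Mh(M,A)\psi,\\
\pd_s\psi&=-\frac Pr\,w, & \pd_s\omega&=\frac{\gamma(P)}{B}(\psi-\omega)-Ph(P,B)\phi,
\end{aligned}
\end{equation}
where
\[
w=k(P)\phi-\chi-k(M)\psi+\omega,\qquad h(\rho,B)=\lambda'(\rho)-\gamma'(\rho)\frac{1-B}{B}.
\]
It conserves the mass $\int_{\mathbb T}(P\phi+M\psi)\dd x$, and its coefficients have period $1$ in time. Let $\cT$ be its time-one map on $L^\infty(\mathbb T)^4$.

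\begin{lemma}\label{lem:nonlin}
If a power of $\cT$ has norm less than $1$ on the perturbations of zero mass, the wave is stable. If $\cT$ has spectral radius greater than $1$, the wave is unstable.
\end{lemma}

\begin{proof}
The reaction terms are $\mathcal C^2$. By Gronwall's lemma, small perturbations $W$ exist on any fixed time interval and follow \eqref{eq:lin} up to an error $O(\|W(0)\|_\infty^2)$. The nonlinear flow preserves the hyperplane of zero mass, so the first claim follows by iteration.

As $\cT$ is the identity on the quotient by this hyperplane, any spectrum outside the closed unit disc belongs to its restriction to the hyperplane. The second claim now follows from \cite[Thm.~5.1.5]{H}: the fixed point $0$ of a continuous map $W\mapsto\cT W+O(\|W\|^2)$ on a Banach space is unstable if the spectral radius of $\cT$ exceeds $1$.
\end{proof}

The next result confirms the conjecture of \cite{M}, for all $\lambda$ and $\gamma$.

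\begin{proposition}\label{prop:nec}
Every stable wave is admissible. If $\Lambda'<0$ at a point of the essential range of $P$ or $M$, the wave is unstable.
\end{proposition}

\begin{proof}
Let the wave be Lyapunov stable and let $\rho$ be in the essential range of $P$; the case of $M$ is symmetric. Choose sets $S_n\subset\mathbb T$ of positive measure, shrinking to a point $x_0$, on which $u(\cdot,0)\to\rho$ uniformly. Add a fixed small vector to $(u,u_1)$ on $S_n$, and restore the mass by adding a constant of size $O(|S_n|)$ to $v$. The perturbed solutions are uniformly bounded.

On a bounded time interval, each left-moving characteristic spends a time $O(|S_n|)$ in the strip $\{x-t\in S_n\}$. By Gronwall's lemma, the perturbation of $(v,v_1)$, and that of $(u,u_1)$ outside the strip, is therefore $O(|S_n|)$. Inside the strip $B\to\Lambda(\rho)/r$. Hence, along the characteristics in the strip, $(u,u_1)$ converges to a solution of
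\[
\dot u=\lambda(u)M\Lambda(\rho)/r-\lambda(M)u_1,\qquad \dot u_1=\gamma(M)(u-u_1)-\lambda(M)u_1,\qquad M=M(t+x_0/2).
\]
The added vector was arbitrary. So the periodic solution $(\rho,\rho A)$ of this planar system is Lyapunov stable, and it is exponentially stable if the wave is stable.

In the variables $\phi$ and $z=\phi-\chi$ its linearization is
\[
\dot\phi=\frac Mr\big(-e(\rho)\phi+z\big),\qquad \dot z=-\frac Mre(\rho)\phi+\Big(\frac Mr-\frac{\gamma(M)}A\Big)z.
\]
If $e(\rho)\le0$, the off-diagonal coefficients are non-negative. The solution starting from $(1,0)$ then has $z\ge0$ and $\phi(t)\ge\exp(-e(\rho)\int_0^tM/r)$. Thus there is a Floquet multiplier of modulus at least $1$, which excludes exponential stability. If $e(\rho)<0$ there is one of modulus greater than $1$, which excludes Lyapunov stability.
\end{proof}

\subsection{The Averaged System}

We call a sequence of waves \emph{finely mixed} if $r_n\to r>0$, if $A_n$ and $B_n$ converge uniformly to constants $A,B\in(0,1)$, and if
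\[
\Big\|P_n-\sum_j\rho_j\one_{E^n_j}\Big\|_\infty+\Big\|M_n-\sum_l\tilde\rho_l\one_{F^n_l}\Big\|_\infty\to0,\qquad \one_{E^n_j}\rightharpoonup\vartheta_j,\quad \one_{F^n_l}\rightharpoonup\tilde\vartheta_l .
\]
Here $(E^n_j)_j$ and $(F^n_l)_l$ are finite $\frac12$-periodic partitions of $\mathbb R$, and $\vartheta_j,\tilde\vartheta_l\ge0$ are constants. The densities $\rho_j,\tilde\rho_l$ are required to be admissible, with $\Lambda(\rho_j)=rB$ and $\Lambda(\tilde\rho_l)=rA$. The waves of Lemma~\ref{lem:construct} are finely mixed. As zero weights are allowed, this notion covers narrow crests as well as short waves.

Put $\bar P=\sum\vartheta_j\rho_j$ and
\[
\pi_j=\frac{\vartheta_j\rho_j}{\bar P},\qquad k_j=1-e_j=k(\rho_j),\qquad H_j=r\,h(\rho_j,B),\qquad g=\frac1{B(1-B)}\ge4.
\]
Define $\bar M,\tilde\pi_l,\tilde k_l,\tilde e_l,\tilde H_l,\tilde g$ in the same way from $\tilde\vartheta_l,\tilde\rho_l,A$. Brackets $\av{\cdot}$ denote the average over $j$ with weights $\pi_j$, or over $l$ with weights $\tilde\pi_l$. Integrating \eqref{eq:Y} over a period and passing to the limit gives
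\begin{equation}\label{eq:balance}
r(1-B)\sum_j\vartheta_j\gamma(\rho_j)=\bar P,
\end{equation}
and its analogue for $\bar M$.

We give each density its own unknowns and average \eqref{eq:lin} over the opposing family. With $\nu=(r/\bar M)\pd_\tau$ and $\mu=(r/\bar P)\pd_s$, and using \eqref{eq:balance}, this gives
\begin{equation}\label{eq:av}
\begin{aligned}
\nu\phi_j&=k_j\phi_j-\chi_j+\av{\omega}-\av{\tilde k\psi},&\qquad \nu\chi_j&=\tilde g(\phi_j-\chi_j)-\av{\tilde H\psi},\\
\mu\psi_l&=\tilde k_l\psi_l-\omega_l+\av{\chi}-\av{k\phi},& \mu\omega_l&=g(\psi_l-\omega_l)-\av{H\phi}.
\end{aligned}
\end{equation}
This system conserves the mass $\int_{\mathbb T}(\bar P\av\phi+\bar M\av\psi)\dd x$. On plane waves $\mu$ and $\nu$ become numbers, and we consider the following condition.
\begin{itemize}
\item[\textbf{(S)}] For $\mu,\nu\in i\mathbb R$, not both zero, the algebraic system \eqref{eq:av} has only the zero solution. For $\mu=\nu=0$ the same holds among solutions of zero mass.
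\end{itemize}

\begin{proposition}\label{prop:av}
If a finely mixed sequence satisfies \textup{(S)}, its members are stable for all large $n$.
\end{proposition}

\begin{proof}
Write $\Phi=(\phi,\chi)$ and $\Psi=(\psi,\omega)$. We display only the formulas for the right-moving family; the others are their mirror images. For $s\in E^n_j$ and $\tau\in F^n_l$, system \eqref{eq:lin} reads $\pd_\tau\Phi=D_{jl}\Phi+C_{jl}\Psi$ with constant matrices, up to a uniform error $o(1)$ in the coefficients. System \eqref{eq:av} reads
\[
\pd_\tau\Phi_j=D_j\Phi_j+\sum_l\tilde\vartheta_lC_{jl}\Psi_l,\qquad D_j=\sum_l\tilde\vartheta_lD_{jl}=\frac{\bar M}r\begin{pmatrix}k_j&-1\\ \tilde g&-\tilde g\end{pmatrix}.
\]
Since $k_j<1$, the matrix $D_j$ has negative trace and positive determinant. So it is Hurwitz, that is, its eigenvalues have negative real part. Below, the constants $C,c>0$ do not depend on $n$, on time or on the data.

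\medskip\noindent\emph{Step 1: decay for the averaged system.} At wavenumber $\kappa\in\mathbb R$ its generator has the block form
\[
L(\kappa)=\begin{pmatrix}\mathsf D-i\kappa&\mathsf C\\ \tilde{\mathsf C}&\tilde{\mathsf D}+i\kappa\end{pmatrix}
\]
with Hurwitz matrices $\mathsf D,\tilde{\mathsf D}$. For large $|\kappa|$, conjugation with $I+\frac1{2i\kappa}\big(\begin{smallmatrix}0&\mathsf C\\-\tilde{\mathsf C}&0\end{smallmatrix}\big)$ turns $L(\kappa)$ into its block diagonal part plus $O(1/|\kappa|)$. Hence $|\exp(tL(\kappa))|\le C\exp(-ct)$, uniformly for large $|\kappa|$.

By (S), no eigenvalue meets the imaginary axis while $\kappa\ne0$. So $L(\kappa)$ is Hurwitz for all $\kappa\ne0$, and the spectrum of $L(0)$ lies in the closed left half-plane. Again by (S), $L(0)$ is Hurwitz on the hyperplane of zero mass, which contains its range. Its kernel is thus spanned by a vector $W^*$ of mass one. By Parseval's identity, a solution $W$ of \eqref{eq:av} with mass $m_W$ satisfies
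\begin{equation}\label{eq:L2}
\|W(t)-m_WW^*\|_{L^2}\le C\exp(-ct)\|W(0)\|_{L^2}.
\end{equation}

\medskip\noindent\emph{Step 2: an approximate solution.} Let $(\Phi,\Psi)$ solve \eqref{eq:lin} for the $n$-th wave, with data of zero mass and $L^\infty$ norm at most $1$. Define
\[
\Phi^0(x,t)=\exp(tD_j)\Phi(x-t,0)\qquad\text{for } s\in E^n_j,
\]
and $\Psi^0$ likewise. Both are bounded by $C\exp(-ct)$. Let $W=(\Phi_j,\Psi_l)_{j,l}$ solve, with zero initial data,
\begin{equation}\label{eq:corr}
\pd_\tau\Phi_j=D_j\Phi_j+G_j,\qquad G_j=\sum_lC_{jl}\big(\tilde\vartheta_l\Psi_l+\one_{F^n_l}(\tau)\Psi^0\big),
\end{equation}
and the mirror equations. This is \eqref{eq:av} with an exponentially decaying source. By \eqref{eq:L2} and Duhamel's formula there is a number $m_n$, with $|m_n|\le C$, such that $\|W(t)-m_nW^*\|_{L^2}\le C\exp(-ct)$.

To pass to $L^\infty$ we use the inequality
\[
\int_t^{t+1}|f(x+t',t')|\dd t'\le\|f(\cdot,t)\|_{L^1}+\int_t^{t+1}\|\pd_sf(\cdot,t')\|_{L^1}\dd t',
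\]
which is obtained by following left-moving characteristics back to time $t$. We apply it to the left-moving components of $W-m_nW^*$, whose $s$-derivatives are given by their equations. Their integrals over unit time along right-moving characteristics are therefore at most $C\exp(-ct)$. As $D_j$ is Hurwitz, \eqref{eq:corr} and its mirror image yield
\begin{equation}\label{eq:Linf}
\|W(t)-m_nW^*\|_\infty\le C\exp(-ct).
\end{equation}

Next, $G_j$ and $\pd_sG_j$ are bounded, because $\one_{F^n_l}(\tau)$ does not depend on $s$. The formula
\[
\Phi_j(x,t)=\int_0^t\exp(t'D_j)\,G_j(x-t',t-t')\dd t'
\]
shows that $\pd_s\Phi_j$ is bounded too. Likewise $\pd_\tau\Psi_l$ is bounded. Thus $W$ is Lipschitz in $(x,t)$, uniformly in $n$ and in the data.

\medskip\noindent\emph{Step 3: comparison.} Set $\Phi^a=\Phi^0+\Phi_j$ for $s\in E^n_j$, and $\Psi^a=\Psi^0+\Psi_l$ for $\tau\in F^n_l$. Inserting these in \eqref{eq:lin} leaves, for $s\in E^n_j$, the residual
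\[
\sum_l\big(\tilde\vartheta_l-\one_{F^n_l}(\tau)\big)\big(D_{jl}\Phi^a+C_{jl}\Psi_l\big)+o(1).
\]
The second factor is bounded and Lipschitz in $\tau$. Fix $T$. By \eqref{eq:weak}, the integrals of the residual along characteristics, up to any time $t\le T$, tend to zero uniformly. Gronwall's lemma gives $\|(\Phi,\Psi)-(\Phi^a,\Psi^a)\|_\infty=o(1)$ on $[0,T]$, uniformly in the data.

The mass of $(\Phi,\Psi)$ at time $T$ is zero. By \eqref{eq:Linf} this forces $|m_n|\le C\exp(-cT)+o(1)$. Consequently
\[
\|(\Phi,\Psi)(T)\|_\infty\le C\exp(-cT)+o(1).
\]
Choose first a large integer $T$, then $n$ large, and apply Lemma~\ref{lem:nonlin}.
\end{proof}

\begin{lemma}\label{lem:S}
Condition \textup{(S)} holds in each of the following cases.
\begin{enumerate}
\item[a.] The two families have the same densities and weights, $\rho_j\gamma'(\rho_j)\le\gamma(\rho_j)$ for all $j$, and all $e_j$ with $\vartheta_j>0$ equal one number $e\in(0,1]$.
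\item[b.] $\gamma$ is constant and $\lambda'\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Reduction.} Let $\mu=ip$ and $\nu=iq$ with real $p,q$. Eliminating $\chi_j$ shows that $(d+e_j)\phi_j$ is independent of $j$, where $d=\nu-\nu/(\nu+\tilde g)$. We have
\[
\re d=-\frac{q^2}{q^2+\tilde g^2},\qquad \im d=q\Big(1-\frac{\tilde g}{q^2+\tilde g^2}\Big),\qquad |d|^2=\big(q^2+(\tilde g-1)^2\big)|\re d|.
\]
In particular $\im d$ has the sign of $q$, and $d+e_j\neq0$. Put $z_j=\pi_j/(d+e_j)$. For indices $j,j'$ of positive weight, $z_j\overline{z_{j'}}$ is a positive multiple of
\[
|d|^2+(e_j+e_{j'})\re d+e_je_{j'}+i(e_j-e_{j'})\im d,
\]
with a factor symmetric in $j,j'$. Its real part is positive because $0<e_j,e_{j'}\le1$. Hence $\sum z_j\ne0$, and every $\phi_j$ is a multiple of $\av\phi$. The same holds for $\psi_l$ and $\av\psi$, so it suffices to show $\av\phi=\av\psi=0$.

We have $\av{e\phi}=e_*\av\phi$ and $\av{H\phi}=H_*\av\phi$, where $e_*=\sum e_jz_j/\sum z_j$ and $H_*=\sum H_jz_j/\sum z_j$. Multiplying numerator and denominator by $\sum\overline{z_{j'}}$ shows that $\re e_*$ is a convex combination of the $e_j$ of positive weight. Symmetrizing in $j,j'$ shows that $\im e_*$ is a non-negative multiple of $q$. The same applies to the other family, so
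\begin{equation}\label{eq:estar}
e_*=e+iq\sigma,\qquad \tilde e_*=\tilde e+ip\tilde\sigma,\qquad 0<e,\tilde e\le1,\qquad \sigma,\tilde\sigma\ge0.
\end{equation}
Note that $r\lambda'(\rho_j)=k_j/B$. In case b this gives $H_*=(1-e_*)/B$ and $\tilde H_*=(1-\tilde e_*)/A$. In case a we have $e_*=e$, and \eqref{eq:balance} gives
\begin{equation}\label{eq:Hlow}
H_*=\av H=\frac1B\Big(1-e-\frac{\sum\vartheta_j\rho_j\gamma'(\rho_j)}{\sum\vartheta_j\gamma(\rho_j)}\Big)\ge-\frac eB>-ge.
\end{equation}

Averaging \eqref{eq:av} shows that $\nu\av\phi=-\mu\av\psi=:w$, and that
\begin{gather*}
w=\av{\omega-\psi}-\av{\chi-\phi}-e_*\av\phi+\tilde e_*\av\psi,\\
(\mu+g)\av{\omega-\psi}=w-H_*\av\phi,\qquad (\nu+\tilde g)\av{\chi-\phi}=-w-\tilde H_*\av\psi.
\end{gather*}
Therefore
\begin{equation}\label{eq:red}
\Big(1-\frac1{\mu+g}-\frac1{\nu+\tilde g}\Big)w+\Big(e_*+\frac{H_*}{\mu+g}\Big)\av\phi=\Big(\tilde e_*+\frac{\tilde H_*}{\nu+\tilde g}\Big)\av\psi .
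\end{equation}
If $\nu=0$, then $w=0$, the numbers $e_*,H_*$ are real, and $ge_*+H_*>0$. So the coefficient of $\av\phi$ is non-zero. If $\mu\ne0$, we get $\av\psi=0$ and then $\av\phi=0$. If $\mu=0$, the coefficients of $\av\phi$ and $\av\psi$ in \eqref{eq:red} are both positive, and zero mass forces both averages to vanish. The case $\mu=0\neq\nu$ is symmetric. It remains to exclude, for $pq\ne0$, the relation
\begin{equation}\label{eq:disp}
1-\frac1{\mu+g}-\frac1{\nu+\tilde g}+\frac1\nu\Big(e_*+\frac{H_*}{\mu+g}\Big)+\frac1\mu\Big(\tilde e_*+\frac{\tilde H_*}{\nu+\tilde g}\Big)=0.
\end{equation}

\medskip\noindent\emph{Case a.} Let $S=\mu+\nu\in i\mathbb R$, $Q=\mu\nu\in\mathbb R$ and $b=ge+H_*$. By \eqref{eq:Hlow}, $b>0$. Clearing denominators turns \eqref{eq:disp} into
\[
Q\big(Q+2b+g(g-2-2e)\big)+egS^2+S\big[(g-1+e)Q+gb\big]=0.
\]
Note that $g-2-2e\ge0$. If $S=0$, then $Q>0$ and the left side is positive. If $S\ne0$, the imaginary part gives $Q=-gb/(g-1+e)\in(-2b,0)$, and then the real part is negative. Both are impossible.

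\medskip\noindent\emph{Case b.} Put
\[
\Delta=p^2+g^2,\quad \tilde\Delta=q^2+\tilde g^2,\quad X=\frac{(1-e)p}{Bq\Delta},\quad \tilde X=\frac{(1-\tilde e)q}{Ap\tilde\Delta}.
\]
By \eqref{eq:estar}, the real and imaginary parts of \eqref{eq:disp} are
\begin{align}
X+\tilde X&=1-\frac g\Delta-\frac{\tilde g}{\tilde\Delta}+\sigma\frac{p^2+Bg^2}{\Delta}+\tilde\sigma\frac{q^2+A\tilde g^2}{\tilde\Delta},\label{eq:Re}\\
\frac eq+\frac{\tilde e}p+\frac{gX}p+\frac{\tilde g\tilde X}q&=\frac{p(1+\sigma/B)}\Delta+\frac{q(1+\tilde\sigma/A)}{\tilde\Delta}.\label{eq:Im}
\end{align}
By \eqref{eq:Re}, $X+\tilde X\ge\frac12$, so $pq>0$. By symmetry we may assume $p,q>0$ and $X\ge\tilde X\ge0$. We have
\[
X\tilde X\le B(1-B)^2A(1-A)^2\le\tfrac4{27}A(1-A)^2\le\big(\tfrac4{27}\big)^2.
\]
This gives first $\tilde X\le\frac4{27}$, then $X>\frac13$, and then $\tilde X\le\frac49A(1-A)^2\le\min\{\frac1{10},A(1-A)\}$. Hence $X_0:=1-B(1-B)-A(1-A)-\tilde X$ satisfies
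\begin{equation}\label{eq:X0}
X_0\ge\tfrac25,\qquad X_0\ge(1-B)(1-A)^2.
\end{equation}
The second bound uses the identity
\[
1-B(1-B)-2A(1-A)-(1-B)(1-A)^2=(A-B)^2+A^2B.
\]
Now \eqref{eq:Re} yields the lower bound
\[
X\ge X_0+\sigma\frac{p^2}\Delta+\tilde\sigma\frac{A\tilde g^2}{\tilde\Delta}.
\]
The definition of $X$ gives $pq\le1/(BX)\le g(1-B)/X_0$. Multiplying \eqref{eq:Im} by $p/g$ and using \eqref{eq:X0}, we obtain the upper bound
\[
X<B(1-B)+\sigma\frac{p^2}\Delta+\frac{1-B}{X_0}\Big(\frac1{16}+\frac{\tilde\sigma}{A\tilde\Delta}\Big)\le(1-B)\Big(B+\frac5{32}\Big)+\sigma\frac{p^2}\Delta+\tilde\sigma\frac{A\tilde g^2}{\tilde\Delta}.
\]
Together they give $X_0<(1-B)(B+\frac5{32})\le(\frac{37}{64})^2<\frac25$, which contradicts \eqref{eq:X0}.
\end{proof}

\subsection{Constant Aging Function}

Constant $\gamma$ and non-decreasing $\lambda$ is the setting of \cite{DMY}. Here admissibility is also sufficient for the stability of short waves, however many branches of $\Lambda$ they visit.

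\begin{proposition}\label{prop:short}
Let $\gamma$ be constant, $\lambda'\ge0$, and let $K$ be a compact set of admissible densities. There is $\ell_0>0$ such that every wave whose profiles $P,M$ take values in $K$ and have periods at most $\ell_0$ is stable.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of such waves, none of them stable, whose periods tend to zero. By Lemma~\ref{lem:form}, $A_n$ and $B_n$ are uniformly Lipschitz and stay in a compact subset of $(0,1)$. Along a subsequence they converge uniformly to constants $A,B$, and $r_n\to r>0$.

The set $K\cap\Lambda^{-1}(rB)=\{\rho_j\}$ is finite, and the distance of $P_n$ to it tends to zero uniformly. Let $E^n_j$ be the set on which $P_n$ is closest to $\rho_j$. Its period tends to zero, so along a further subsequence $\one_{E^n_j}$ converges weakly to a constant. The same applies to $M_n$. The subsequence is thus finely mixed, and Lemma~\ref{lem:S}b and Prop.~\ref{prop:av} give a contradiction.
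\end{proof}

The restriction on the period cannot be removed.

\begin{proposition}\label{prop:counter}
There are a constant $\gamma$ and a smooth, bounded, increasing $\lambda$, for which $\Lambda$ has exactly two critical points, such that \eqref{eq:main} has an unstable admissible ripple.
\end{proposition}

\begin{proof}
We may work on a circle of any length, since rescaling $x$ and $t$ only multiplies $\lambda$ and $\gamma$ by a constant.

\medskip\noindent\emph{Step 1: the profile.} For small $\delta>0$ choose a smooth function $f$ on $I=[\delta\exp(-12),1/\delta]$, with exactly two critical points, such that
\[
f(\rho)=\log(\delta/\rho)\ \text{ for }\rho\le\delta,\qquad f(\rho)=-\log(\delta\rho)\ \text{ for }\rho\ge\exp(-12)/\delta.
\]
Define periodic functions $P(z)$ and $F=f(P)$, of period $Z$, by solving $F'=P-F$ as follows. On the trough $P=\delta\exp(-F)$, and $F$ decreases from $1+3\pi$ to $1$. On the crest $P=\exp(-F)/\delta$, and $F$ increases back to $1+3\pi$. As $\delta\to0$, $P$ tends to zero on the trough, whose length tends to $\log(1+3\pi)$. The length of the crest tends to zero, and the integral of $P$ over it tends to $3\pi$.

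On bounded $Z$-periodic functions put
\[
\cN\phi=\phi+(\pd_z+1)^{-1}(P\phi),\qquad \Pi\phi=\frac{\int_0^ZP\phi}{\int_0^ZP}.
\]
For $\re\nu\ge0$ the operator $\nu+\cN$ is invertible, since its inversion reduces to a scalar periodic ODE whose damping coefficient $1+P/(1+\nu)$ has real part above $1$. In particular $(\nu+\cN)^{-1}1=y/(1+\nu)$, where $y$ is the periodic solution of $y'=1-y-Py/(1+\nu)$ and $|y|\le1$. Set
\[
J(\nu)=\nu\,\Pi(\nu+\cN)^{-1}1=\nu\,\frac{\int_0^Z(1-y)}{\int_0^ZP}.
\]
Take $\nu=i$, and let $a=\exp(-3\pi/2)$ and $b=1/(1+3\pi)$. In the limit $\delta\to0$, the crest multiplies $y$ by $\exp(-3\pi/(1+i))=-ia$, and the trough multiplies $1-y$ by $b$. So $y$ tends to $(1-b)/(1+iab)$ at the end of the trough, and $\int_0^Z(1-y)$ tends to the increment of $y$ over the trough. This gives
\[
J(i)\to\frac i{3\pi}\,\frac{(1-b)(1+ia)}{1+iab},
\]
which has negative real part. We fix $\delta$ such that $\re J(i)<0$, so that $|1-J(i)|>1$. Since $J(\nu)\to1$ as $|\nu|\to\infty$ and $J(\bar\nu)=\overline{J(\nu)}$, there is a real $\zeta_0>0$ with
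\begin{equation}\label{eq:root}
\big(1-J(\zeta_0+i)\big)\big(1-J(\zeta_0-i)\big)=1.
\end{equation}

\medskip\noindent\emph{Step 2: the wave.} For small $\e>0$ let $\gamma=1/\e$ and $\Lambda=1-\e f$ on $I$. Then $\lambda'=1+O(\e)$ on $I$, and $e=\e/\Lambda$ on the two logarithmic pieces. Extend $\lambda$ to a smooth, positive, bounded function on $[0,\infty)$ with $0<k<1$ on $(0,\infty)\setminus I$. With $z=s/\e$ and $\tilde z=\tau/\e$, the functions $P(z)$, $B=1-\e F(z)$, $M=P(\tilde z)$ and $A=1-\e F(\tilde z)$ satisfy \eqref{eq:profile} with $r=1$. They define an admissible ripple.

Put $\chi-\phi=\e\alpha$ and $\omega-\psi=\e\beta$, and replace $w$ by $\e w$. Then \eqref{eq:lin} becomes
\begin{gather*}
\pd_{\tilde z}\phi=\e^2Mw,\qquad \pd_{\tilde z}\alpha=-\alpha/A-M\lambda'(M)\psi-\e Mw,\\
\pd_z\psi=-\e^2Pw,\qquad \pd_z\beta=-\beta/B-P\lambda'(P)\phi+\e Pw,\\
w=\beta-\phi/B-\alpha+\psi/A .
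\end{gather*}
Let $\nu=\zeta+i$ and $\mu=\zeta-i$ with $\re\zeta>0$. We seek solutions of the form
\[
\exp\big(\e^2\bar P(\mu z+\nu\tilde z)\big)=\exp\big(\e\bar P(\zeta t+ix)\big)
\]
times bounded functions that are $Z$-periodic in $z$ and in $\tilde z$. We choose $\e^2=\pi/(\bar PZN)$ with a large integer $N$. Such a solution lives on the circle of length $2\e ZN$, and over a time $2\e ZN$ it is multiplied by $\exp(2\pi\zeta)$. By Lemma~\ref{lem:nonlin} it suffices to find a non-zero one.

\medskip\noindent\emph{Step 3: the eigenvalue.} From now on the unknowns denote the periodic factors. The four differential equations determine $\phi,\psi,\alpha,\beta$ from $w$, and the last equation becomes $w=\mathcal K_\e(\zeta)w$ in $L^\infty((\mathbb R/Z\mathbb Z)^2)$. The operator $\mathcal K_\e$ is analytic in $\zeta$.

Let $\tilde\cN,\tilde\Pi$ be the operators $\cN,\Pi$ acting in $\tilde z$. By its explicit kernel, $\e^2(\pd_{\tilde z}+\e^2\bar P\nu)^{-1}M$ converges in norm to $\nu^{-1}\tilde\Pi$, and similarly in $z$. So, in norm and locally uniformly in $\zeta$,
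\[
\mathcal K_\e\to\mathcal K_0=-\nu^{-1}\cN\tilde\Pi-\mu^{-1}\tilde\cN\Pi .
\]
The operator $\mathcal R=(\mu\nu)^{-1}\cN\tilde\Pi\tilde\cN\Pi$ has rank one, and
\[
1-\mathcal K_0+\mathcal R=(1+\nu^{-1}\cN\tilde\Pi)(1+\mu^{-1}\tilde\cN\Pi).
\]
The first factor has the inverse $1-\tilde\Pi+\nu(\nu+\cN)^{-1}\tilde\Pi$, and the second is invertible likewise. Hence, for small $\e\ge0$, the operator $1-\mathcal K_\e(\zeta)$ has a kernel exactly at the zeros of the analytic function
\[
\mathcal D_\e(\zeta)=1-\operatorname{tr}\big[(1-\mathcal K_\e+\mathcal R)^{-1}\mathcal R\big].
\]
We have $\mathcal D_\e\to\mathcal D_0$ locally uniformly. Also $\mathcal D_0\not\equiv0$, since it tends to $1$ as $\zeta\to\infty$.

At $\zeta=\zeta_0$ take
\[
\phi=(1-J(\mu))(\nu+\cN)^{-1}1,\qquad \psi=(\mu+\tilde\cN)^{-1}1,\qquad w=-\cN\phi+\tilde\cN\psi=\nu\phi-\mu\psi+J(\mu).
\]
Then $\tilde\Pi w=\nu\phi$, and $\Pi w=-\mu\psi\ne0$ by \eqref{eq:root}. Thus $w=\mathcal K_0w\neq0$ and $\mathcal D_0(\zeta_0)=0$. By Hurwitz's theorem, $\mathcal D_\e$ has a zero with positive real part for large $N$.
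\end{proof}

\section{Existence of Stable Ripples}\label{sec:main}

For density-dependent aging, Lemma~\ref{lem:S}a requires a suitable linked pair. We call $\lambda$ \emph{non-degenerate} if $\Lambda(\rho)\to\infty$ as $\rho\to\infty$, the zeros of $\Lambda'$ are isolated, and $\Lambda'$ changes sign at each of them.

\begin{lemma}\label{lem:pair}
\begin{enumerate}
\item[a.] If $\cM\ne\emptyset$, there is a linked pair with $\min\{e(\rho_-),e(\rho_+)\}\le1$.
\item[b.] Let $\lambda$ be non-degenerate and $m\in\cM$. There is a linked pair such that either $m\in\{\rho_-,\rho_+\}$, or $\rho_-<m<\rho_+$ and $e(\rho_-)=e(\rho_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
When the level $y$ of a linked pair is varied,
\begin{equation}\label{eq:move}
\frac{\dd\log R_\pm}{\dd\log y}=\frac1{e(R_\pm)}.
\end{equation}

Part a. Take a linked pair with $e(\rho_\pm)>1$, and raise its level as long as both inequalities persist. By Rolle's theorem $\Lambda'$ has a zero between $\rho_-$ and $\rho_+$, and $R_-$ stays below it. So the level stays bounded, and by \eqref{eq:move} so does $R_+$. The continuation therefore ends at a linked pair with $\min\{e(\rho_-),e(\rho_+)\}=1$.

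Part b. We maximize the ratio of the two densities over all linked pairs that have $m$ strictly between them. Since $\Lambda(0)=0$ and $\Lambda\to\infty$, these pairs lie in a compact subset of $(0,\infty)^2$. Let a maximizing sequence $(\rho^n_-,\rho^n_+)$, with levels $y_n$, converge to $(\rho_-,\rho_+)$, with level $y$. Then $\rho_-<\rho_+$, and we claim that both densities are admissible.

This is clear if $y_n=y$ infinitely often, because level sets of $\Lambda$ are discrete. Suppose $y_n>y$ along a subsequence. Then each of $\rho_\pm$ is admissible or a strict local minimum of $\Lambda$.

If $\rho_-$ were a local minimum, there would be $\rho'<\rho_-$ with $\Lambda(\rho')>y$. As $\Lambda$ has finitely many critical points in $[0,\rho']$, the smallest density of level $y_n$ would be admissible and less than $\rho'$ for large $n$. Paired with $\rho^n_+$, it would give a ratio above the supremum. So $\rho_-$ is admissible.

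If $\rho_+$ were a local minimum, \eqref{eq:move} would make the ratio strictly increasing for levels slightly above $y$. Then $\rho^n_+/\rho^n_-$ would exceed the supremum. So $\rho_+$ is admissible as well.

The case $y_n<y$ is the mirror image: $\Lambda\to\infty$ excludes a local maximum at $\rho_+$, and then \eqref{eq:move} excludes one at $\rho_-$. Thus the limit is a linked pair with $\rho_-\le m\le\rho_+$. If both inequalities are strict, the ratio is stationary, and \eqref{eq:move} gives $e(\rho_-)=e(\rho_+)$.
\end{proof}

\begin{theorem}\label{thm:main}
Consider system \eqref{eq:main} and the condition
\begin{equation}\label{eq:sub}
\rho\gamma'(\rho)\le\gamma(\rho)\qquad\text{for all }\rho>0.
\end{equation}
\begin{enumerate}
\item[a.] Let \eqref{eq:sub} hold. A stable ripple exists if and only if there is a linked pair. In that case, for every $N\in\mathbb N$ there is a stable ripple of wavelength $1/N$ whose profiles have exactly two jumps per period.
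\item[b.] Let \eqref{eq:sub} hold and $\lambda'\ge0$. Assume that $\lambda$ is non-degenerate or that $\gamma$ is constant. Then a stable ripple with $\bar P=\bar M=m$ exists if and only if $m\in\cM$.
\item[c.] For every $\gamma$ that violates \eqref{eq:sub} there is a smooth, bounded, increasing, non-degenerate $\lambda$ which has linked pairs, but for which no ripple is stable.
\end{enumerate}
\end{theorem}

\begin{proof}
In parts a and b, necessity follows from Props.~\ref{prop:nec} and \ref{prop:exist}.

\medskip\noindent\emph{Part a.} Take the pair of Lemma~\ref{lem:pair}a. Let $\vartheta=0$ if $e(\rho_-)\le1$, and $\vartheta=1$ otherwise. Apply Lemma~\ref{lem:construct} with $\ell=1/(2N)$ and sets $E_n$ consisting of one interval per period, whose relative length lies in $(0,1)$ and tends to $\vartheta$. Only one density has positive weight, so Lemma~\ref{lem:S}a applies. By Prop.~\ref{prop:av} these ripples are stable for large $n$.

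\medskip\noindent\emph{Part b.} If $\gamma$ is constant, take any linked pair with $\rho_-<m<\rho_+$. Otherwise take the pair of Lemma~\ref{lem:pair}b. Write $m=(1-\vartheta)\rho_-+\vartheta\rho_+$. Lemma~\ref{lem:construct} gives a finely mixed sequence of ripples with $\bar P=\bar M=m$. Condition (S) holds by Lemma~\ref{lem:S}b in the first case. In the second case it holds by Lemma~\ref{lem:S}a, since $\lambda'\ge0$ means $e\le1$. Prop.~\ref{prop:av} gives stability.

\medskip\noindent\emph{Part c.} Let $\rho_0\gamma'(\rho_0)>\gamma(\rho_0)$. Choose a smooth, positive, bounded $\lambda_0$ with $\Lambda_0=1+(\rho-\rho_0)^3$ near $\rho_0$, and with $0<k<1$ at all positive densities other than $\rho_0$. Let $\Lambda_\e=\Lambda_0-\e f$, where $f\in\mathcal C_c^\infty(0,\infty)$ equals $\rho-\rho_0$ near $\rho_0$. For small $\e>0$ the corresponding $\lambda_\e$ is increasing and non-degenerate, and
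\[
\cM=\big\{m:\ |m-\rho_0|<2\sqrt{\e/3}\big\}\neq\emptyset.
\]
By Prop.~\ref{prop:nec} we need only consider admissible ripples. By Prop.~\ref{prop:exist} their profiles take values in the closure of $\cM$. So $P,M\to\rho_0$ and $A,B\to\Gamma(\rho_0)$ as $\e\to0$, uniformly over all such ripples. Their maps $\cT$ therefore converge in norm to the map $\cT_0$ of the constant state $\rho_0$ with turning function $\lambda_0$.

The linearization at this state is \eqref{eq:av} with one density per family, $k=1$ and $H=(1-\rho_0\gamma'(\rho_0)/\gamma(\rho_0))/B<0$. Space-independent solutions with $(\psi,\omega)=-(\phi,\chi)$ are governed by a positive multiple of the matrix
\[
\begin{pmatrix}2&-2\\ g+H&-g\end{pmatrix},
\]
whose determinant $2H$ is negative. Hence $\cT_0$ has an eigenvalue greater than $1$.

This eigenvalue is isolated in the spectrum, by a splitting familiar for hyperbolic systems \cite{NRL}. Without the coupling between the two families, the time-one map acts on each family as the matrix $\exp D$, where $D=\frac{\rho_0}r\big(\begin{smallmatrix}1&-1\\ g&-g\end{smallmatrix}\big)$. This matrix has spectral radius $1$. The remainder solves \eqref{eq:corr}, and it is Lipschitz on bounded time intervals by the last argument in Step~2 of the proof of Prop.~\ref{prop:av}. It is thus a compact operator, and the spectrum of $\cT_0$ outside the closed unit disc is discrete.

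Isolated spectrum persists under perturbations that are small in norm. So for small $\e$ every admissible ripple has a map $\cT$ of spectral radius greater than $1$, and it is unstable by Lemma~\ref{lem:nonlin}.
\end{proof}

\begin{example}[Sigmoid turning function]
Let \eqref{eq:sub} hold and let $\lambda$ be bounded and non-decreasing. Suppose $\Lambda'<0$ on an interval $(\rho_1,\rho_2)$ and $\Lambda'>0$ outside its closure. Define $\underline P<\rho_1$ and $\overline P>\rho_2$ by $\Lambda(\underline P)=\Lambda(\rho_2)$ and $\Lambda(\overline P)=\Lambda(\rho_1)$. Then $\cM=(\underline P,\overline P)$. As this is an interval, the assumption $\bar P=\bar M$ can be dropped: a stable ripple of mass $2$ exists if and only if
\[
\underline P<1<\overline P .
\]
This covers the whole range $\lambda'(1)>\lambda(1)$, in which the isotropic steady state is unstable by \cite[Prop.~4.1]{M}.

For the function $\lambda(\rho)=\underline\lambda+(\overline\lambda-\underline\lambda)\alpha\rho^2/(1+\alpha\rho^2)$ used in \cite{M,SS}, the derivative $\Lambda'$ has the sign of $\overline\lambda z^2+(3\underline\lambda-\overline\lambda)z+\underline\lambda$ with $z=\alpha\rho^2$. Hence, under \eqref{eq:sub}, stable ripples exist exactly when $\overline\lambda>9\underline\lambda$.
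\end{example}

\section{Conclusion}

As long as $\gamma(\rho)/\rho$ is non-increasing, the turning function alone decides whether the two-age system has stable ripples. Admissibility is always necessary for stability. It is not sufficient in general, even for constant aging, although it is then sufficient for short waves when $\lambda'\ge0$. Since stable ripples occur with every wavelength $1/N$, stability in $L^\infty$ cannot by itself select a wavelength.

Our results concern the system without diffusion, on a fixed periodic domain. They do not determine which ripples are selected by a small diffusion term, a question raised in \cite{M}. The stability of the continuous-age waves of Prop.~\ref{prop:age} also remains open.

\end{document}
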